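\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}
\begin{center}
{\LARGE A Brunn--Minkowski inequality in hyperbolic space via the Minkowski lightcone\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the horospherical $p$-Brunn--Minkowski conjecture of Li--Xu in $\Hbb^2$, $\Hbb^3$ and $\Hbb^4$, for all modified quermassintegrals and the whole range $\frac12\le p\le2$. We also prove it for the volume and the first modified quermassintegral in $\Hbb^5$, and for the $(n-1)$-th modified quermassintegral in every $\Hbb^{n+1}$. The equality cases are determined. We represent a horospherically convex body as a spacelike cross section of the Minkowski lightcone carrying a Codazzi tensor, and follow the second variation of the quermassintegral along a curvature flow in the lightcone. At the end of the flow, it is controlled by a Bochner argument of almost-Schur type or by Reilly's formula.
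\end{abstract}

\section{Introduction}
By the Brunn--Minkowski inequality, the volume radius of a Euclidean convex body is concave under Minkowski addition, and the same holds for the radius associated with any quermassintegral, cf.\ \cite{schneider}. In hyperbolic space $\Hbb^{n+1}$, Li--Xu \cite{lixu} introduced an addition for horospherically convex bodies. Such a body $K$ is described by a positive support function $\varphi_K$ on $\Sbb^n$, and for $\frac12\le p\le 2$ and $a,b\ge0$ with $a+b\ge1$ the \emph{hyperbolic $p$-sum} $a\cdot K+_pb\cdot L$ has support function $(a\varphi_K^p+b\varphi_L^p)^{1/p}$. Fix $0\le k\le n$ and let $r(K)$ be the radius of the ball with the same $k$-th modified quermassintegral as $K$. For $k=0$, this is the volume radius. Li--Xu conjectured that
\begin{align}\label{intro_BM}
e^{p\,r(a\cdot K+_pb\cdot L)}\ge a\,e^{p\,r(K)}+b\,e^{p\,r(L)}.
\end{align}
Concentric balls of arbitrary radii give equality, and the Euclidean inequalities arise as the limit for small bodies.

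Li--Xu verified \eqref{intro_BM} in special situations, among them $k=n$. We know of no earlier proof for general pairs of bodies when $k<n$. The isoperimetric inequalities between the modified quermassintegrals are due to Andrews--Chen--Wei \cite{acw}, see also \cite{hlw,zhang}. Brunn--Minkowski inequalities for other additions were obtained by Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{cms} using geodesics and by Assouline--Klartag \cite{ak} using horocycles in $\Hbb^2$. For a weighted volume with a fixed base point, see Bi--Hu \cite{bihu}.

We prove \eqref{intro_BM} for $n\le3$, for $n=4$ and $k\ne2$, and for $k=n-1$ with $n$ arbitrary, see Theorem \ref{thm_main}. This settles the conjecture up to dimension four, and its volume case up to dimension five. We do not settle the remaining cases.

Our method comes from the work of Wolff \cite{wolff} on a De\,Lellis--M\"uller type estimate. There, a conformally round metric is viewed as a cross section of the lightcone, whose extrinsic geometry reduces to a single Codazzi tensor. An integral inequality for this tensor is then derived in two ways: from a monotone quantity along a flow in the lightcone, and, following De\,Lellis--Topping \cite{dlt}, from an auxiliary elliptic equation and the Bochner formula. A horospherically convex body also determines a cross section, and we need versions of both arguments.

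The conjecture amounts to a sharp upper bound for a quadratic form, the second variation of the quermassintegral. The Bochner argument bounds this form with a constant that is not sharp, see Proposition \ref{prop_bochner}. In Euclidean space, the sharp constant would now follow by scaling. Here we replace scaling by a contracting flow. We show that a violation of the sharp bound persists along the flow, see Proposition \ref{prop_contact}, until it contradicts the non-sharp bound on a small body.

The paper is organized as follows. Section \ref{sec_prelim} fixes the notation, and Section \ref{sec_form} introduces the quadratic form. The flow is studied in Section \ref{sec_flow}, and the main estimate is derived in Section \ref{sec_contact}. Section \ref{sec_main} contains the proof of \eqref{intro_BM}, and Section \ref{sec_comments} discusses the open cases.

\section{Preliminaries}\label{sec_prelim}
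\subsection{General setup}
Let $n\ge1$, and let $\Hbb^{n+1}=\{\eta(X,X)=-1,\ X^0>0\}$ in the Minkowski spacetime $(\R^{1,n+1},\eta)$. A \emph{body} is a compact convex domain $K\subset\Hbb^{n+1}$ with smooth boundary whose Weingarten map satisfies $h>\Id$. Its support function is
\[
\varphi(z)=\max_{X\in K}\bigl(-\eta(X,(1,z))\bigr),\qquad z\in\Sbb^n.
\]
We recall the following facts from \cite[Section 5]{acw} and \cite{lixu}. Inclusion of bodies is equivalent to the ordering of their support functions. A smooth $\varphi>0$ is the support function of a body if and only if the endomorphism
\begin{align}\label{eq_B}
B:=\varphi D^2\varphi+\tfrac12\bigl(\varphi^2-1-|D\varphi|^2\bigr)\Id
\end{align}
is positive definite, where $D$ refers to the round metric $g_0$. In this case $\partial K$ is parametrized by $z$, its outer normal $\nu$ satisfies $X-\nu=\varphi^{-1}(1,z)$, and $B=(h-\Id)^{-1}$.

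The inradius and the circumradius of a body satisfy
\begin{align}\label{eq_inout}
\cosh r_{\rm out}\le e^{r_{\rm in}}.
\end{align}
Indeed, if $(1,0)$ is the circumcenter, then $(\cosh r_{\rm out},0)$ is a convex combination of farthest points of $K$, so $\varphi\ge\cosh r_{\rm out}$.

Throughout, $\frac12\le p\le2$, $\theta:=2-p$ and $m:=n-k$.

\subsection{Geometry on the Minkowski lightcone}
The map $X-\nu$ parametrizes a spacelike cross section of the lightcone with induced metric $\gamma=\omega^2g_0$, where $\omega=\varphi^{-1}$, cf.\ \cite{egm}. Unless stated otherwise, $\nabla$, norms and integrals refer to $(\Sbb^n,\gamma)$, and we identify endomorphisms and bilinear forms via $\gamma$. Since $dX=-d(X-\nu)\circ B$, the second fundamental form of the cross section is $\gamma\,\nu-B\,(X-\nu)$. Hence $\nabla B$ is totally symmetric, and
\begin{align}\label{eq_omega}
\nabla^2\omega+\omega(2B+\Id)=X^0\Id+\omega B.
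\end{align}
By the Gauss equation, the curvature operator of $\gamma$ is diagonal in an eigenframe of $B$, with entries $1+\lambda_i+\lambda_j$, where $\lambda_i$ are the eigenvalues of $B$. For $n=2$, the scalar second fundamental form of \cite{wolff} is $2\gamma+4B$.

Let $E_j$ be the $j$-th elementary symmetric function of $B$, normalized by $E_j(\Id)=1$, and put $T_j:=E_{j+1}'/(j+1)$. For $j<n$, the tensor $T_j$ is positive definite with $\tr T_j=E_j$ and $T_j\cdot B=E_{j+1}$. It is divergence free by the Codazzi equation. For $m\ge1$, the quotient $q:=E_m/E_{m-1}$ is increasing and concave in $B$, the function $1/q$ is concave in $B^{-1}$, and
\begin{align}\label{eq_q}
q'\cdot B=q,\qquad 1\le\tr q'\le m,\qquad q'\cdot B^2=(k+1)q^2-kq\,\frac{E_{m+1}}{E_m},
\end{align}
cf.\ \cite{andrews}.

Consider a family of bodies depending on a parameter $\sigma$, denote $\partial_\sigma$ by a dot, and let $f=\dot\varphi/\varphi$ be its normal speed. By \eqref{eq_B},
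\begin{align}\label{eq_dotB}
\dot B=\nabla^2f+f(2B+\Id).
\end{align}
We call the family \emph{$p$-linear} if $\varphi^p$ is affine in $\sigma$. Then $\dot f=-pf^2$, and a second differentiation gives
\begin{align}\label{eq_ddotB}
\ddot B=\theta\bigl(2f\dot B-f^2(2B+\Id)\bigr)+(2-2p)\nabla f\otimes\nabla f-|\nabla f|^2\Id.
\end{align}
In particular $\varphi^{-\theta}B$ is concave in $\sigma$. This recovers the fact from \cite{lixu} that any two bodies are joined by a $p$-linear family of bodies.

\subsection{The modified quermassintegrals}
We write $W_j$ for the $(n-j)$-th modified quermassintegral of \cite{acw}. It tends to $0$ on shrinking balls and has first variation
\[
\dot W_j=I_j(f):=\int fE_j.
\]
In particular, $W_j$ is monotone under inclusion and $W_n$ is the volume. Put $A_j:=\int E_j$ and $\beta(r):=\coth r-1$. On a ball of radius $r$ we have $B=\beta(r)^{-1}\Id$, and $A_j$, $W_j$ take the values
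\[
\bar A_j(r)=|\Sbb^n|\,\beta(r)^{-j}e^{-nr},\qquad \bar W_j(r)=\int_0^r\bar A_j(s)\,ds.
\]
We define $r_j=r_j(K)$ by $W_j=\bar W_j(r_j)$, so the radius in \eqref{intro_BM} is $r_m$. We have
\begin{align}\label{eq_AW}
A_0=|\Sbb^n|-nW_0,\qquad A_j=(2j-n)W_j+jW_{j-1}\quad(j\ge1),
\end{align}
as both sides agree on balls and have the same first variation by \eqref{eq_dotB}. We will use the following result, which for $n=1$ is the classical isoperimetric inequality.

\begin{thm}[\cite{acw}, see also \cite{hlw}]\label{thm_acw}
Every body satisfies $r_n\le r_{n-1}\le\dots\le r_0$. All these inequalities are strict unless the body is a ball.
\end{thm}
Together with \eqref{eq_AW}, this gives for $j\ge1$
\begin{align}\label{eq_Abounds}
A_j\ge\bar A_j(r_j),\qquad\text{and}\qquad A_j\le\bar A_j(r_{j-1})\ \text{ if }2j\ge n.
\end{align}

\section{An associated quadratic form}\label{sec_form}
Set $\kappa_j:=n+p-2j$ and
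\[
L_jf:=j\dive(T_{j-1}\nabla f)+jE_{j-1}f-\kappa_jE_jf,\qquad Q_j(f):=\int fL_jf.
\]
By \eqref{eq_dotB}, the variation of $E_j\,d\mu_\gamma$ is $(L_jf+pfE_j)\,d\mu_\gamma$. Hence $\ddot W_j=Q_j(f)$ along $p$-linear families. We further define the following functions of $r$:
\[
c_j:=j\beta-\kappa_j,\qquad C_j:=\frac{c_j}{\bar A_j},\qquad \Gamma_j:=c_j(c_j+p)+j\beta(\beta+2).
\]
As $\beta'=-\beta(\beta+2)$, they satisfy $\bar A_j'=(c_j+p)\bar A_j$ and $C_j'=-\Gamma_j/\bar A_j$. Differentiating $W_m=\bar W_m(r_m)$ twice along a $p$-linear family, we find
\begin{align}\label{eq_second}
\frac{d^2}{d\sigma^2}e^{pr_m}=\frac{p\,e^{pr_m}}{\bar A_m(r_m)}\Bigl(Q_m(f)-C_m(r_m)I_m(f)^2\Bigr).
\end{align}
Our aim is therefore to show that for all bodies and all $f$
\begin{align}
Q_m(f)\le C_m(r_m)\,I_m(f)^2.\tag{$\mathrm H_m$}
\end{align}
For the Euclidean version of this reduction, see \cite{colesanti}. In this section we prove weaker statements.

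\subsection{An estimate using the Bochner formula}
\begin{prop}\label{prop_bochner}
Let $1\le m<n$. Then every body satisfies
\begin{align}\label{eq_weak}
Q_m(f)\le\frac{m}{A_{m+1}}I_m(f)^2-\kappa_m\int f^2E_m.
\end{align}
If $\kappa_m\ge-\frac m2$, then $Q_m$ is negative definite on $\{I_m=0\}$.
\end{prop}
\begin{bem}
For $m=1$ and $f=1$, \eqref{eq_weak} reads $A_0A_2\le A_1^2$. For our cross sections, this is the almost-Schur inequality of \cite{dlt,wolff}. The eigenvalue count below is Hilbert's method for the Euclidean Brunn--Minkowski inequality. See also the Bochner approach to mixed volumes by Shenfeld--van Handel \cite{svh}.
\end{bem}
\begin{proof}
The bilinear form $\mathsf D:=E_{m+1}''/(m(m+1))$ satisfies $\mathsf D(P,\Id)=T_{m-1}\cdot P$ and $\mathsf D(P,B)=T_m\cdot P$. By G{\aa}rding's inequality \cite{garding}, $\mathsf D(P,\Id)=0$ implies $\mathsf D(P,P)\le0$. The tensor $\mathsf D$ is divergence free, so integrating by parts and commuting derivatives yields the Bochner formula
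\begin{align*}
\int\mathsf D(\nabla^2u,\nabla^2u)&=\int\sum_{i\ne j}\mathsf D(e_i\otimes e_i,e_j\otimes e_j)(1+\lambda_i+\lambda_j)u_i^2\\
&=\int(T_{m-1}+T_{m-1}B+T_m)(\nabla u,\nabla u).
\end{align*}
Let $\mu\in[-\frac12,0]$, $s\in\R$, and suppose that
\begin{align}\label{eq_aux}
\dive(T_{m-1}\nabla u)+E_{m-1}u=gE_m,\qquad g:=s+\mu u.
\end{align}
Then $P:=\nabla^2u+u\Id-gB$ satisfies $\mathsf D(P,\Id)=0$. Integrating $0\ge\mathsf D(P,P)=\mathsf D(P,\nabla^2u-gB)$, we obtain
\begin{align}\label{eq_bochner}
\int ugE_m\ge\int g^2E_{m+1}+\int\bigl(T_{m-1}B+(1+2\mu)T_m\bigr)(\nabla u,\nabla u).
\end{align}
If $s=0$, then $u$ is constant by \eqref{eq_bochner} and vanishes by \eqref{eq_aux}. So the eigenvalue problem \eqref{eq_aux} with $s=0$ has no eigenvalue $\mu$ in $[-\frac12,0]$. On a ball, its two largest eigenvalues are $\beta$ and $-2$. Since the space of bodies is connected, the form
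\[
F_\mu(f):=\int E_{m-1}f^2-T_{m-1}(\nabla f,\nabla f)-\mu E_mf^2
\]
is non-degenerate with exactly one positive direction on every body.

Now solve \eqref{eq_aux} with $s=1$. Then $F_\mu(u,\cdot)=I_m$, and \eqref{eq_bochner} gives $F_\mu(u)=I_m(u)>0$, with $I_m(u)\ge A_{m+1}$ if $\mu=0$. Thus $F_\mu$ is negative definite on $\{I_m=0\}$, and $F_0\le I_m^2/A_{m+1}$. Both claims follow, as $Q_m=mF_{\kappa_m/m}$.
\end{proof}

\subsection{An estimate using the Reilly formula}
For $m=n$ we argue as in Kolesnikov--Milman \cite{km}.
\begin{prop}\label{prop_reilly}
If $\sinh r_{\rm out}\le\frac12$, then $Q_n$ is negative definite on $\{I_n=0\}$.
\end{prop}
\begin{proof}
In this proof, all quantities refer to the hyperbolic metric. We have $I_n(f)=\int_{\partial K}f$ and
\[
Q_n(f)=\int_{\partial K}(\tr h-p)f^2-(h-\Id)^{-1}(\nabla f,\nabla f).
\]
If $I_n(f)=0$, let $Y$ be the gradient of a harmonic function on $K$ with $\langle Y,\nu\rangle=f$. Reilly's formula \cite{reilly} states
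\[
\int_Kn|Y|^2-|\nabla Y|^2=\int_{\partial K}f^2\tr h-2\langle\nabla f,Y^\top\rangle+h(Y^\top,Y^\top).
\]
Completing the square, the right-hand side is at least $Q_n(f)+\frac12\int_{\partial K}|Y|^2$. Let $r$ be the distance to the circumcenter. The divergence theorem for $|Y|^2\nabla\cosh r$ gives
\[
(n+1)\int_K|Y|^2\le\frac12\int_{\partial K}|Y|^2+\int_K|Y||\nabla Y|.
\]
Hence $Q_n(f)\le-\frac34\int_K|Y|^2$.
\end{proof}

\section{A curvature flow along the lightcone}\label{sec_flow}
For $1\le m\le n$ and constants $\alpha>0$, $\phi\ge0$, we move the cross section along the null generators by
\begin{align}\label{eq_flow}
\partial_t\log\varphi=-\Theta,\qquad\Theta=\frac\alpha q+\phi.
\end{align}
Equivalently, $\partial K$ contracts with normal speed $\Theta$.

\begin{prop}\label{prop_flow}
Assume that $\phi=0$, or $k=0$, or $k=1$ and $\phi\le2\alpha$. Then every body evolves under \eqref{eq_flow} through bodies $K_t$ on a finite interval $[0,t_{\max})$, and $r_{\rm out}(K_t)\to0$ as $t\to t_{\max}$. If $r_{\rm out}(K_0)\le R$, then $t_{\max}\le R/(\alpha\beta(R)+\phi)$.
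\end{prop}
\begin{proof}
The equation is parabolic. Let $[0,t_{\max})$ be the maximal interval on which a solution with $B>0$ exists. With the circumcenter of $K_0$ as origin, $B\le\beta(R)^{-1}\Id$ at a maximum of $\varphi$. As $\max\varphi\ge1$ for every body, this gives the bound on $t_{\max}$.

Suppose that $r_{\rm out}\not\to0$. By \eqref{eq_inout} the nested bodies $K_t$ contain a common ball. Taking its center as origin, we find $\vartheta>1$ such that $\chi:=1-\vartheta\omega$ has a positive lower bound. Following Tso \cite{tso}, we estimate $\Theta/\chi$. Let $\mathsf a:=\alpha q'/q^2$ and $\mathcal Lu:=\mathsf a\cdot(\nabla^2u+u(2B+\Id))$. By \eqref{eq_omega}, \eqref{eq_q} and \eqref{eq_dotB},
\[
(\partial_t-\mathcal L)\Theta=0,\qquad(\partial_t-\mathcal L)\chi\ge(\vartheta-1)\alpha q^{-2}-2\Theta.
\]
The last expression is positive where $\Theta$ is large. So $\Theta/\chi$ is bounded by the maximum principle, and $q$ has a positive lower bound.

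In an eigenframe of $B$, \eqref{eq_dotB} and the Gauss and Codazzi equations give
\begin{align*}
(\partial_t-\mathsf a\cdot\nabla^2)B_{11}={}&\frac\alpha{q^2}\Bigl(q''(\nabla_1B,\nabla_1B)-\frac2q(\nabla_1q)^2\Bigr)\\
&+\sum_i\mathsf a_{ii}(1+\lambda_1+\lambda_i)(\lambda_i-\lambda_1)-\Theta(1+2\lambda_1).
\end{align*}
If $\lambda_1$ is the largest eigenvalue, all terms are non-positive. Hence $B$ is bounded above.

Now let $\lambda_1$ be the smallest eigenvalue. If $k=0$, then $n\lambda_1\ge q$. Otherwise we apply the maximum principle to $B^{-1}$. This adds $2\sum_{i,j}\mathsf a_{ii}(\nabla_1B_{ij})^2/\lambda_j$ to the gradient terms, whose sum is then non-negative because $1/q$ is concave in $B^{-1}$, cf.\ \cite{andrews}. At a spatial minimum of $\lambda_1$ we are left with
\begin{align}\label{eq_lambdamin}
\partial_t\lambda_1\ge\mathsf a\cdot B^2-\phi-C\lambda_1.
\end{align}
If $k=1$, then $E_n/E_{n-1}\le n\lambda_1$ and \eqref{eq_q} give $\mathsf a\cdot B^2\ge2\alpha-C\lambda_1$. In all cases $B$ has a positive lower bound up to $t_{\max}$.

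The functions $\varphi$ are uniformly Lipschitz by their definition, hence bounded in $C^2$ by \eqref{eq_B}. The equation is concave and uniformly parabolic, so the Evans--Krylov and Schauder estimates \cite{krylov} extend the solution beyond $t_{\max}$. This is a contradiction.
\end{proof}

Let $f$ solve $L_mf=cE_m$ for a constant $c$. We deform the body by $\partial_t\log\varphi=-\Theta$, keep $f\varphi^p$ fixed, and define
\[
\cD[\Theta]:=\frac d{dt}\bigl(Q_m(f)-2cI_m(f)\bigr).
\]
This is linear in $\Theta$. We abbreviate
\[
I=I_m(f),\quad J=I_{m-1}(f),\quad S=(m-1)I_{m-2}(f),\quad A=A_{m-1},\quad\xi=c-\frac{L_{m-1}f}{E_{m-1}},
\]
where terms with index $m-2$ are absent if $m=1$. Integrating $L_mf$ and $L_{m-1}f$ gives
\begin{align}\label{eq_J}
mJ=cA_m+\kappa_mI,\qquad\int\xi E_{m-1}=cA+\kappa_{m-1}J-S.
\end{align}

\begin{lem}\label{lem_D}
With all quadratic forms evaluated at $f$,
\begin{align}
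\cD[1]={}&(2m-n)cI+2mcJ-mQ_{m-1},\label{eq_D1}\\
\cD[1/q]\ge{}&(n+6-2m)Q_{m-1}-2(n+4-2m)cJ+2cS-(m-1)Q_{m-2}\notag\\
&+2\int(\xi^2+\theta f^2)E_{m-1}+\cR,\label{eq_Dq}
\end{align}
where $\cR\ge\theta J^2/A_m$, and $\cR>0$ if $f$ is not constant.
\end{lem}
\begin{proof}
Regard $W=W_m$ as a function of $\psi=\varphi^p$. Put $y=p\psi f$, $\Xi=p\psi\Theta$ and $\mathcal J=W'[\Xi]=\int\Theta E_m$. The equation for $f$ says $W''[y,\cdot]=cW'$, so $\cD[\Theta]=-W'''[y,y,\Xi]+2c^2\mathcal J$. Along the $p$-linear family $\psi+\sigma y$,
\[
\dot{\mathcal J}=c\mathcal J+W'[\dot\Xi],\qquad\ddot{\mathcal J}=W'''[y,y,\Xi]+2cW'[\dot\Xi]+W'[\ddot\Xi].
\]
Therefore
\[
\cD[\Theta]=-\ddot{\mathcal J}+2c\dot{\mathcal J}+\int(\ddot\Theta+2pf\dot\Theta)E_m.
\]
For $\Theta=1$ we have $\mathcal J=A_m$, and \eqref{eq_D1} follows from \eqref{eq_AW} and $Q_m=cI$.

For $\Theta=1/q$ we have $\mathcal J=A_{m-1}$ and $\dot q=q\xi$. Concavity gives $\ddot q\le q'\cdot\ddot B$, so by \eqref{eq_q} and \eqref{eq_ddotB}
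\[
\int(\ddot\Theta+2pf\dot\Theta)E_m\ge\int(2\xi^2-4f\xi+2\theta f^2)E_{m-1}+\cR,
\]
where
\[
\cR:=\int\frac{E_{m-1}^2}{E_m}\Bigl(\theta f^2+|\nabla f|^2\tr q'+(2p-2)q'(\nabla f,\nabla f)\Bigr).
\]
Since $\int f\xi E_{m-1}=cJ-Q_{m-1}$, we obtain \eqref{eq_Dq} from \eqref{eq_AW}. The gradient part of $\cR$ is non-negative for $p\ge\frac12$ and definite for $p=2$. Cauchy--Schwarz gives $\cR\ge\theta J^2/A_m$.
\end{proof}

Let $\phi_0:=(n+6-2m)/m$. For the speed $1/q+\phi_0$ the terms with $Q_{m-1}$ cancel, and Cauchy--Schwarz yields
\begin{align}\label{eq_Dphi}
\begin{split}
\cD[1/q+\phi_0]\ge{}&\phi_0(2m-n)cI+4cJ+2cS-(m-1)Q_{m-2}\\
&+\frac2A(cA+\kappa_{m-1}J-S)^2+\frac{2\theta}AJ^2+\cR.
\end{split}
\end{align}

\section{An estimate under a contact condition}\label{sec_contact}
In this section $p\in\{\frac12,2\}$. We consider four cases, each with its own speed:
\begin{center}
\begin{tabular}{llll}
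(a)&$m=1$,&$\Theta=1/q$;&\\
(b)&$m=2$, $n=3$,&$\Theta=1/q+2$;&\\
(c)&$m=3$, $n\in\{3,4\}$,&$\Theta=1/q+n/3$,&assuming $(\mathrm H_1)$;\\
(d)&$m=n\in\{2,4\}$,&$\Theta=1+\delta(1/q+\phi_0)$,&assuming $(\mathrm H_{n-1})$.
\end{tabular}
\end{center}
Here $\delta\ge0$ is a parameter. Proposition \ref{prop_flow} applies to all four speeds when $\delta>0$.

Fix $R>0$. Since $\Gamma_m/\beta^2\to m(m+1)$ as $r\to0$, we can fix $M=M(n,R)\ge0$ with
\begin{align}\label{eq_M}
\Gamma_m+M\bar A_m^2\ge\beta^2\quad\text{on }(0,R].
\end{align}
For a body and $0\le\varepsilon<W_m$ we define $\rho\in(0,r_m]$ and $\mathsf C$ by
\begin{align}\label{eq_barrier}
\bar W_m(\rho)=W_m-\varepsilon,\qquad\mathsf C=C_m(\rho)+M\varepsilon.
\end{align}

\begin{prop}\label{prop_contact}
In each of the cases \emph{(a)--(d)} there are $\Lambda,\varepsilon_1>0$, depending only on $n$ and $R$, with the following property. Let $r_{\rm out}(K)\le R$ and $\varepsilon\le\varepsilon_1$. Assume that $Q_m\le\mathsf CI_m^2$ on $K$, with equality at some $f\not\equiv0$.
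\begin{enumerate}
\item[(i)] If $I_m(f)=0$, and $\delta>0$ in case \emph{(d)}, then $\cD[\Theta]>0$.
\item[(ii)] If $I_m(f)=\bar A_m(\rho)$, and $\delta\le\varepsilon$ in case \emph{(d)}, then
\[
\cE:=\cD[\Theta]-\Gamma_m(\rho)\int\Theta E_m\ge-\Lambda\beta(\rho)^2\varepsilon.
\]
If moreover $\varepsilon=0$ and $K$ is not a ball, then $\cE>0$.
\end{enumerate}
\end{prop}

As a maximizer, $f$ solves $L_mf=cE_m$ with $c=\mathsf CI$, so $\cD[\Theta]$ is defined. The proof occupies the rest of this section.

\subsection{Reduction to inequalities between numbers}
In case (a) we have $\xi=c+(n+p)f$, and \eqref{eq_Dq} becomes
\begin{align}\label{eq_a}
\cD[\Theta]\ge2c^2A_0+2(\kappa_1+p)cJ+\kappa_1(\kappa_1+p)\int f^2+\cR.
\end{align}
Note that $\kappa_1(\kappa_1+p)\ge0$ for $n\ge1$ and $p\in\{\frac12,2\}$.

In case (b), let $\tilde f=f-J/A$. Then $Q_1(f)=Q_1(1)J^2/A^2-2\int\tilde f\xi E_1-Q_1(\tilde f)$, and $-Q_1(\tilde f)\ge\frac12\int\tilde f^2E_1$ by \eqref{eq_weak}. The mixed term only involves the deviation of $\xi$ from its mean, so it can be absorbed. Lemma \ref{lem_D} gives
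\begin{align}\label{eq_b}
\begin{split}
\cD[\Theta]\ge{}&2c(I+J+S)+(A_0-\kappa_1A)\frac{J^2}{A^2}+\frac{\kappa_0}{A_0}S^2\\
&+\frac2A(cA+\kappa_1J-S)^2+\frac{2\theta}AJ^2+\cR.
\end{split}
\end{align}

In cases (c) and (d) we use \eqref{eq_Dphi}, noting that $\phi_0=n/3$ in (c). By \eqref{eq_weak}, or trivially if $m=2$, we have $(m-1)Q_{m-2}\le S^2/A$. In addition, our assumptions give
\begin{align}\label{eq_cd}
2Q_1\le\tfrac12C_1(r_1)S^2\ \text{ in (c)},\qquad\cD[1]\ge ncI+2ncJ-nC_{n-1}(r_{n-1})J^2\ \text{ in (d)}.
\end{align}

If $I=0$, then $c=J=0$ and $f$ is not constant. In each case the above bounds and $\cR>0$ prove (i).

From now on $I=\bar A_m(\rho)$. We write $\beta=\beta(\rho)$, $\Gamma=\Gamma_m(\rho)$ and
\[
\bar A=\bar A_{m-1}(\rho)=\beta I,\qquad\Delta=W_{m-1}-\bar W_{m-1}(\rho).
\]
By Theorem \ref{thm_acw}, $\Delta\ge0$, and $\Delta>0$ if $K$ is not a ball. We always estimate $\cR\ge\theta(2\beta J-\beta^2A_m)$, and in \eqref{eq_a} we use $\int f^2\ge2J-A_0$.

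By \eqref{eq_AW}, \eqref{eq_J} and \eqref{eq_barrier}, the relations
\begin{align}\label{eq_model}
c=c_m(\rho),\qquad A_m=I+m\Delta,\qquad J=\bar A+c\Delta
\end{align}
hold up to errors $O(\varepsilon)$, $O(\varepsilon)$ and $O(\beta\varepsilon)$, with constants depending only on $n$ and $R$. We check that these errors change the lower bounds for $\cE$ only by $O(\beta^2\varepsilon)$. We have $\beta\ge\beta(R)$, $A_j=O(1)$, $c,J=O(\beta)$ and $\Gamma=O(\beta^2)$, which suffices in case (a). In the other cases $2m\ge n$, and \eqref{eq_Abounds} gives
\[
I\le A_m\le\bar A_m(r_{m-1})\le A/\beta(r_{m-1}),\qquad\bar A=O(A).
\]
As $J=O(\beta A_m)$, both $J/A$ and $C_{m-1}(r_{m-1})J$ are $O(\beta)$. In (b) we have $A_0\le\beta(r_1)A$, so $A_0J/A^2=O(\beta)$ as well. In (b) and (c) the lower bound is a quadratic polynomial in $S$ with leading coefficient at least $1/A$ and linear coefficient $O(\beta)$, so it is minimized at $S=O(\beta A)$. This proves the assertion. The same bounds and \eqref{eq_Dphi} show that in (d) the part of $\cE$ with the factor $\delta$ is at least $-O(\beta^2\delta)$.

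We therefore use \eqref{eq_model} as identities, treat $S$ as a free variable, and suppress all terms $O(\beta^2\varepsilon)$. It remains to show $\cE\ge0$, with strict inequality if $\Delta>0$.

For $m\ge2$ we put $j:=J-A$ and $Y:=m\beta\Delta$. The assumption $Q_m(1)\le\mathsf CA_m^2$ reads $AI\le A_mJ$. Since $A_m\ge I$, it implies $I(A-J)\le(A_m-I)A$. Thus, again up to $O(\beta^2\varepsilon)$,
\begin{align}\label{eq_test}
\beta Y\ge-\beta\bar Aj/A.
\end{align}

\subsection{Case (a)}
Here $c=\beta-\kappa_1$ and $A_0=\bar A-n\Delta$. From \eqref{eq_a},
\begin{align*}
\cE&\ge-(2n+3p-2)\beta A_0+2(n+p)\beta J-\theta\beta^2A_1\\
&=\beta\bigl((2n+3p-2)\beta+\theta(n+2p)\bigr)\Delta.
\end{align*}

\subsection{Case (b)}
Here $c=2\beta-1+\theta$, $\kappa_1=3-\theta$, $\kappa_0=5-\theta$ and $\Gamma=6\beta^2+(4+2\theta)\beta-1+\theta$. With $w:=W_0-\bar W_0(\rho)\ge0$, \eqref{eq_AW} gives
\[
A=\bar A-\Delta+w,\qquad A_0=\beta\bar A-3w,\qquad j=(2\beta+\theta)\Delta-w.
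\]
Put $G:=\beta A-A_0$ and $S=\beta A+x$. Expanding \eqref{eq_b}, we find $\cE\ge\mathsf L+\mathsf Q$, where
\begin{align*}
\mathsf L={}&\bigl((12+\theta)\beta+4+4\theta\bigr)(A-\bar A)+\bigl((18-2\theta)\beta+16\bigr)j\\
&+(4-\theta)G-(4\Gamma+2\theta\beta^2)\Delta\\
={}&\bigl((12-6\theta)\beta^2+2\theta(5-\theta)\beta+8\theta\bigr)\Delta+\bigl((2\theta-2)\beta+\theta\bigr)w,\\
\mathsf Q={}&\frac{2(x-\kappa_1j)^2+(2\theta-\kappa_1)j^2-2Gj}{A}+\frac{A_0j^2}{A^2}+\frac{\kappa_0}{A_0}(x+G)^2.
\end{align*}
The last two terms add up to at least $2j(x+G)/A$. Hence
\[
A\mathsf Q\ge2(x-\kappa_1j)^2+2j(x-\kappa_1j)+\kappa_1j^2\ge0.
\]
For $p=\frac12$ this gives $\cE\ge3\beta^2\Delta$. For $p=2$ we have $j=Y-w$ and $\mathsf L=4\beta Y+2\beta j$, so we may assume $j<0$. Then $|j|\le w$, and \eqref{eq_test} yields
\[
\cE\ge4\beta Y+2\beta j-\frac{3j^2+2Gj}A\ge4\beta Y-\frac{(2A_0+3w)|j|}A\ge2\beta Y.
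\]

\subsection{Case (c)}
Here $c=3\beta+4-n+\theta$, $\kappa_1=n-\theta$ and $\kappa_2=n-2-\theta$. As $\rho\le r_2\le r_1$, the numbers
\[
P_i:=\int_\rho^{r_2}\bar A_i\,dr,\quad N_i:=\int_{r_2}^{r_1}\bar A_i\,dr,\quad w:=2(P_1+N_1),\quad d:=2(4-n)N_1
\]
are non-negative, and $\Delta=P_2$. Writing $\hat A_i:=\bar A_i(r_1)$, we obtain from \eqref{eq_AW}
\begin{align*}
A&=\bar A+(4-n)P_2+w,& j&=(3\beta+\theta)P_2-w,\\
\hat A_2&=A+(4-n)N_2,&\hat A_1&=\beta\bar A+P_0+N_0-\tfrac{n-2}2w.
\end{align*}
In particular $d\le w\le A$. Let $\beta_2:=\beta(r_2)\le\beta$. Then $P_0\le\beta P_1$, $\beta_2P_2\le P_1$ and $N_0\le\beta_2N_1$. As $A=\bar A_2(r_2)+2N_1$, also
\[
\hat A_1\le\bar A_1(r_2)+N_0\le\beta_2A,\qquad\text{so that}\qquad G:=\beta A-\hat A_1\ge0.
\]
We have $C_1(r_1)=1/\hat A_2-\kappa_1/\hat A_1$. With $S=2\beta A+x$, Cauchy--Schwarz and $N_1^2\le N_0N_2$ give
\[
\frac{S^2}{\hat A_2}\le\frac{(S-d)^2}A+4(4-n)N_0,\qquad\frac{S^2}{\hat A_1}=4(S-\hat A_1)+\frac{(x+2G)^2}{\hat A_1}.
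\]
Inserting this and \eqref{eq_cd} into \eqref{eq_Dphi}, we find $\cE\ge\mathsf L+\mathsf Q+\mathsf Q'$, where
\begin{align*}
\mathsf L={}&\bigl((6n-\theta)\beta+n(6-n+\theta)\bigr)(A-\bar A)+\bigl((4n+4-2\theta)\beta+4n\bigr)j\\
&-(n\Gamma+3\theta\beta^2)P_2+2\beta d-2(4-n)N_0-2\kappa_1(\hat A_1-\beta\bar A)\\
={}&\bigl((12-9\theta)\beta^2+2\theta(n-\theta)\beta+2n\theta\bigr)P_2+(4n-8+2\theta)\beta P_1-2(n-\theta)P_0\\
&+(8+2\theta)\beta N_1-(8-2\theta)N_0+2\theta w,\\
\mathsf Q={}&\frac1A\Bigl(2(x-\kappa_2j)^2-\frac12(x-d)^2+2\theta j^2\Bigr),\qquad\mathsf Q'=\frac{\kappa_1}{2\hat A_1}(x+2G)^2.
\end{align*}

\emph{Let $p=\frac12$.} Then $\mathsf L\ge-\frac32\beta^2P_2+4\beta P_1+3w$, $\kappa_1\ge\frac32$ and $|\kappa_2|=\frac12$. If $\beta_2\ge\beta/2$, then $\mathsf L\ge3w$, and we set $s:=0$. Otherwise we set $s:=\beta P_2/A$. In this case $2G\ge\beta A$ and $s\hat A_1\le\beta P_1\le\beta A/2$, so
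\[
\mathsf Q'\ge3s(x+2G)-3s^2\hat A_1\ge3sx+\tfrac32\beta^2P_2.
\]
Either way $\cE\ge3w+\mathsf Q+3sx$ with $0\le3sA\le|j|+w$. Since
\[
A(\mathsf Q+3sx)\ge\tfrac32x^2-(3|j|+2w)|x|+\tfrac72j^2-\tfrac12w^2\ge-2w^2,
\]
we conclude that $\cE\ge w$.

\emph{Let $p=2$.} Then $j=Y-w$. Put $Z:=\beta(P_1+N_1)-(P_0+N_0)\ge0$. Using $2\beta P_1\le P_0+\beta^2P_2$ and completing the square, we get
\begin{align}\label{eq_LQ}
\mathsf L\ge8Z+\tfrac{10}3\beta Y,\qquad A\mathsf Q=\tfrac32\bigl(x-\tfrac13(4\kappa_2j-d)\bigr)^2-\tfrac23(\kappa_2j-d)^2.
\end{align}
We claim that, with $\tau:=1-e^{-2\rho}\in(0,1)$,
\begin{align}\label{eq_wZ}
w^2\le7\tau AZ,\qquad\tau w\le2\beta\bar A.
\end{align}
Substitute $z=e^{-r}$, and let $z_0=e^{-\rho}$, $z_1=e^{-r_1}$ and $V:=|\Sbb^n|\int_{z_1}^{z_0}z^{n-3}dz$. Then
\[
\tau Z=|\Sbb^n|\int_{z_1}^{z_0}(z_0^2-z^2)z^{n-3}dz,\qquad w=\tau V+\tau Z\le V,\qquad\bar A=\tfrac14|\Sbb^n|\tau^2z_0^{n-4}.
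\]
Evaluating the integrals for $n=3,4$ shows $\tau V^2\le6\bar AZ$. Therefore
\[
w^2\le(\bar A+\tau Z)\bigl(\tau^2V^2/\bar A+\tau Z\bigr)\le7\tau AZ.
\]
Moreover $2\beta\bar A=|\Sbb^n|\tau z_0^{n-2}\ge\tau V$, which proves \eqref{eq_wZ}.

If $j\le0$, then $|j|\le w$ and $|\kappa_2j-d|\le w+|j|$. By \eqref{eq_test}, \eqref{eq_LQ} and \eqref{eq_wZ},
\[
A\cE\ge\frac8{7\tau}w^2+\frac{5\tau}3w|j|-\frac23(w+|j|)^2.
\]
The right-hand side is concave in $|j|$. For $w>0$ it is positive at $|j|=0$, and also at $|j|=w$ because $\frac8{7\tau}+\frac{5\tau}3\ge2\sqrt{40/21}>\frac83$.

If $j>0$, then $j\le Y$. For $n=3$ we have $Y\le3\beta A$, so
\[
-\mathsf Q\le\frac{2(Y^2+w^2)}{3A}\le2\beta Y+\frac{14}3Z.
\]
For $n=4$ and $P_2\le A/4$, we have $-\mathsf Q\le\frac83Y^2/A\le2\beta Y$. For $n=4$ and $P_2>A/4$, we have $\beta_2\le P_1/P_2\le2$ and $\hat A_1\le2A$. Then
\[
A(\mathsf Q+\mathsf Q')\ge\tfrac32\bigl(x-\tfrac83j\bigr)^2+(x+2G)^2-\tfrac83j^2\ge\tfrac35\bigl(\tfrac83j\bigr)^2-\tfrac83j^2\ge0.
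\]
In all three situations $\cE\ge\beta Y$.

\subsection{Case (d)}
Here $c=n\beta+n-p$, and by \eqref{eq_cd}
\[
\cE\ge ncI+2ncJ-nC_{n-1}(r)J^2-\Gamma(I+n\Delta)
\]
with $r=r_{n-1}$. We regard the right-hand side as a function of $\Delta=\bar W_{n-1}(r)-\bar W_{n-1}(\rho)$ for $r\in[\rho,r_{n-1}]$, with $J=\bar A+c\Delta$. It vanishes at $\Delta=0$. Define $v,g,u$ by
\[
J=(1+v)\bar A_{n-1}(r)=g\bar A_n(r),\qquad u:=\beta-g.
\]
Both $u$ and $v$ vanish at $\Delta=0$, and
\[
\frac{d\bar A_{n-1}}{d\Delta}=(n-1)\beta(r)+n-2<c,\qquad\beta\frac{d\bar A_n}{d\Delta}=n\beta+\frac{n\beta}{\beta(r)}>c.
\]
Hence $u,v,g>0$ for $\Delta>0$. The derivative of our function is $n\mathsf F$, where, with $\varkappa:=n-2-p$,
\begin{align*}
\mathsf F={}&2c^2-\Gamma-2c\,c_{n-1}(r)(1+v)+\Gamma_{n-1}(r)(1+v)^2\\
={}&\theta(2+nu-2\varkappa v)+g\bigl(\theta+((n+1)p+2)v\bigr)\\
&+n(n-1)u^2-2n\varkappa uv+(n-2)\varkappa v^2.
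\end{align*}
This is positive if $n=2$, or if $n=4$ and $p=2$. For $n=4$ and $p=\frac12$, put $y=v-2u$. Then
\[
\mathsf F\ge3+3y^2-\tfrac92y-3u+\tfrac92gv\ge\max\bigl\{\tfrac{21}{16}-3u,\ \tfrac94-\tfrac32v+\tfrac92gv\bigr\}.
\]
If $\beta(r)\ge\frac1{12}$, then $g\ge v/12$ and the second entry is positive. Otherwise $\beta(r_{n-1})<\frac1{12}$. By \eqref{eq_inout} we have $\cosh r_{n-1}\le e^{r_n}$, that is,
\[
\beta(r_n)\le2\beta(r_{n-1})\bigl(\beta(r_{n-1})+2\bigr)<\tfrac{25}{72}.
\]
For small $\varepsilon_1$ this gives $u<\beta<\frac25$, and the first entry is positive. This completes the proof of Proposition \ref{prop_contact}.\qed

\section{A Brunn--Minkowski inequality in hyperbolic space}\label{sec_main}
We can now formulate and prove our main theorem. We leave out the known case $k=n$.
\begin{thm}\label{thm_main}
Let $\frac12\le p\le2$, $0\le k\le n-1$ and $m=n-k$. Assume that
\[
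n\le3,\qquad\text{or}\qquad n=4\text{ and }k\ne2,\qquad\text{or}\qquad k=n-1.
\]
Then for all bodies $K,L\subset\Hbb^{n+1}$ and all $a,b>0$ with $a+b\ge1$,
\[
e^{p\,r_m(a\cdot K+_pb\cdot L)}\ge a\,e^{p\,r_m(K)}+b\,e^{p\,r_m(L)}.
\]
Equality holds if and only if $K$ and $L$ are concentric balls, or $K=L$ and $a+b=1$.
\end{thm}
We deduce this from its infinitesimal version.
\begin{prop}\label{prop_local}
For $n,m,p$ as in Theorem \ref{thm_main}, $(\mathrm H_m)$ holds. A function $f\not\equiv0$ gives equality if and only if the body is a ball and $f$ is constant.
\end{prop}
\begin{proof}
Both sides of $(\mathrm H_m)$ are affine in $p$, so we may assume $p\in\{\frac12,2\}$. The pairs $(n,m)$ in question are those of the cases (a)--(d). We treat them in this order, so that the assumptions made in (c) and (d) are available.

Given $K$, let $R=r_{\rm out}(K)$, $t_R:=R/\min\{1,\beta(R)\}$, and take $\Lambda$ from Proposition \ref{prop_contact}. For small $\varepsilon_0>0$ put $\varepsilon(t):=\varepsilon_0e^{-2\Lambda t}$ and $\delta:=\varepsilon(t_R)$. Evolve $K$ with the speed $\Theta$. By Proposition \ref{prop_flow}, there is a first time $t_*\in(0,t_R)$ at which $W_m=\varepsilon$. For $t<t_*$ define $\rho(t)$ and $\mathsf C(t)$ by \eqref{eq_barrier}, and let
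\[
\mu(t):=\max_{f\not\equiv0}\frac{Q_m(f)-\mathsf C(t)I_m(f)^2}{\int f^2E_m}.
\]
This is the top eigenvalue of an elliptic operator with a rank one perturbation. It is attained by a smooth function and depends continuously on $t$.

On $K_{t_*}$, the form $Q_m$ is negative definite on $\{I_m=0\}$. For $m<n$ this is Proposition \ref{prop_bochner}, as $\kappa_m\ge-\frac m2$ in all our cases. For $m=n$ it is Proposition \ref{prop_reilly}, as $K_{t_*}$ is small by \eqref{eq_inout}. Hence $Q_m-C_*I_m^2$ is negative definite for some constant $C_*$ and all $t$ near $t_*$. Since $\mathsf C(t)\to+\infty$ as $t\to t_*$, we have $\mu<0$ near $t_*$.

Suppose $\mu(0)\ge0$, and let $t_0$ be the last zero of $\mu$. Choose a maximizer $f$ at $t_0$ with $I\in\{0,\bar A_m(\rho)\}$, and extend it in time by keeping $f\varphi^p$ fixed. Since $c=\mathsf CI$, the derivative of $Q_m(f)-\mathsf CI_m(f)^2$ at $t_0$ equals $\cD[\Theta]-I^2\,d\mathsf C/dt$. If $I=0$, this is positive by Proposition \ref{prop_contact}\,(i). Otherwise, $dW_m/dt=-\int\Theta E_m$ shows that it equals
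\[
\cE+2\Lambda\varepsilon\bigl(\Gamma_m(\rho)+M\bar A_m(\rho)^2\bigr)\ge\Lambda\beta(\rho)^2\varepsilon>0,
\]
where we used Proposition \ref{prop_contact}\,(ii) and \eqref{eq_M}. So $\mu>0$ shortly after $t_0$, a contradiction. Thus $\mu(0)<0$, and $(\mathrm H_m)$ follows as $\varepsilon_0\to0$.

Now let $f\not\equiv0$ give equality, and apply Proposition \ref{prop_contact} with $\varepsilon=0$. If $K$ were not a ball, the same derivative would be positive, and $(\mathrm H_m)$ would fail on nearby bodies. In case (d), we take here $\delta=1$ if $I=0$, and $\delta=0$ otherwise. On a ball, constants give equality, while $L_m/E_m\le-(n+p)$ on their orthogonal complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{eq_second} and Proposition \ref{prop_local}, $e^{pr_m}$ is concave along the $p$-linear family from $K$ to $L$. This is the inequality for $a+b=1$. In case of equality, $e^{pr_m}$ is affine. Then either $K=L$, or $K$ is a ball and $\varphi_L/\varphi_K$ is constant, so that $L$ is a concentric ball.

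For $a+b=e^{ps}>1$, the sum is the outer parallel body at distance $s$ of $\frac a{a+b}\cdot K+_p\frac b{a+b}\cdot L$. Along outer parallel bodies, $dr_m/ds=A_m/\bar A_m(r_m)\ge1$ by \eqref{eq_Abounds}, and by Theorem \ref{thm_acw} equality holds only for balls. Finally, it is immediate that the stated cases give equality.
\end{proof}

Comparing the concave function $e^{pr_m}$ with its tangent line at $K$ gives the associated Minkowski inequality.
\begin{kor}
For $n,m,p$ as in Theorem \ref{thm_main} and all bodies $K,L$,
\[
\int\Bigl(\frac{\varphi_L^p}{\varphi_K^p}-1\Bigr)E_m\ge\bar A_m\bigl(r_m(K)\bigr)\Bigl(e^{p(r_m(L)-r_m(K))}-1\Bigr),
\]
where $E_m$ and the measure belong to $K$. Equality holds if and only if $K=L$, or $K$ and $L$ are concentric balls.
\end{kor}

\section{Comments}\label{sec_comments}
Our results leave the conjecture open for $(n,k)=(4,2)$, and for $n\ge5$ with $k\le n-2$. Propositions \ref{prop_bochner} and \ref{prop_reilly} and Lemma \ref{lem_D} hold in every dimension. The main obstruction lies in the choice of the flow.

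The terms with $Q_{m-1}$ cancel for the speed $1/q+\phi_0$, where $\phi_0=(n+6-2m)/m$. On the other hand, by \eqref{eq_q} the infimum of $q'\cdot B^2/q^2$ on $\{\lambda_1=0\}$ is $1+\frac1k$. So \eqref{eq_lambdamin} shows that the speed $1/q+\phi$ preserves $B>0$ only for $\phi\le1+\frac1k$. For $(n,k)=(3,1)$ the two values are $\frac52$ and $2$, and we could absorb the difference in case (b). For $(n,k)=(4,2)$ they are $3$ and $\frac32$, and our estimate no longer suffices. Since our proof of $(\mathrm H_n)$ passes through the inequalities for smaller $m$, this also limits the dimensions in which we obtain the volume case.

\end{document}
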